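\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ovl}{\overline}
\renewcommand{\subset}{\subseteq}

\title{A polynomial variant of the Hales--Jewett Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05D10 (primary), 22A15, 37B20 (secondary)}

\begin{document}

\begin{abstract}
Beiglb\"ock showed that one occurrence of the variable in the Hales--Jewett Theorem can be made to range over a member of any prescribed partition regular family without singletons. We prove that the same holds for the polynomial Hales--Jewett Theorem, in every degree and with infinitely many variables. As a consequence, the polynomial Furstenberg--Glasner Theorem of Huang, Shao and Ye extends from $\Z$ to all countable abelian groups. We also show that from degree two on it is in general impossible to let all occurrences move, although this can be done within arithmetic progressions.
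\end{abstract}

\maketitle

\section{Introduction}

The theorem of Hales and Jewett (\cite{HJ}) isolates the combinatorial content of van der Waerden's Theorem on arithmetic progressions. We are concerned with two of its extensions, one due to M.\ Beiglb\"ock and one due to V.\ Bergelson and A.\ Leibman.

Some notation is needed to state them. Put $[n]=\{1,\ldots,n\}$ and $[0]=\emptyset$. Let $\Sigma$ be a finite nonempty alphabet and $d\in\N$. A \emph{located word of degree $d$} is a function $\alpha$ from a finite, possibly empty, set $\dom\alpha\subset\N^d$ to $\Sigma$. We regard it as a set of pairs and write $L_d(\Sigma)$ for the set of these words. A family $\F$ of finite subsets of $\N$ is \emph{partition regular} if every finite colouring of $\N$ has a monochrome member of $\F$. We call $\F$ \emph{admissible} if moreover each member has at least two elements.

\begin{theorem}[Beiglb\"ock, \cite{Be08}]\label{beig}
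Let $\F$ be admissible and let $L_1(\Sigma)$ be finitely coloured. Then there are a word $\alpha$, a finite nonempty $\gamma\subset\N$ and $F\in\F$, with $\dom\alpha$, $\gamma$, $F$ pairwise disjoint, such that the words $\alpha\cup(\gamma\cup\{t\})\times\{s\}$, $s\in\Sigma$, $t\in F$, have the same colour.
\end{theorem}

\begin{theorem}[Bergelson--Leibman, \cite{BL}; see also \cite{Wa}]\label{phj}
Given $d,r,\Sigma$ there is $N$ with the following property. If the words with domain in $[N]^d$ are $r$-coloured, then there are such a word $\alpha$ and a nonempty $\gamma\subset[N]$ with $\dom\alpha\cap\gamma^d=\emptyset$ for which $\{\alpha\}\cup\{\alpha\cup\gamma^d\times\{s\}:s\in\Sigma\}$ is monochrome.
\end{theorem}

Theorem \ref{beig} was strengthened by R.\ McCutcheon (\cite{Mc10}), who proved a density version in which all occurrences of the variable may move, for instance within arithmetic progressions. His theorem is also about words of degree one. Our main result holds in all degrees and for all admissible families. It contains both Theorem \ref{beig} and, by compactness, Theorem \ref{phj}.

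\begin{theorem}\label{main}
Let $d\in\N$, let $\F$ be admissible and let $L_d(\Sigma)$ be finitely coloured. There exist $\alpha\in L_d(\Sigma)$, a finite nonempty $\gamma\subset\N$ and $F\in\F$ such that $\gamma\cap F=\emptyset$, $\dom\alpha\cap(\gamma\cup F)^d=\emptyset$ and
$$\{\alpha\}\cup\big\{\alpha\cup(\gamma\cup\{t\})^d\times\{s\}:s\in\Sigma,\ t\in F\big\}$$
is monochrome.
\end{theorem}

In fact one can have infinitely many blocks of variables, each with its own moving point, and fill the products of these blocks with independent letters. (Multiparameter and infinitary polynomial theorems without moving points are due to McCutcheon, \cite{Mc99,Mc00}.) Theorem \ref{main} is the case $I=\{1\}$ of the following statement.

\begin{theorem}\label{infinite}
Let $d\in\N$, let $\F_1,\F_2,\ldots$ be admissible and let $L_d(\Sigma)$ be finitely coloured. There exist words $\alpha_n$, finite nonempty sets $\gamma_n$ and sets $F_n\in\F_n$ $(n\in\N)$ with these properties. The sets $\gamma_1,F_1,\gamma_2,F_2,\ldots$ are pairwise disjoint. The sets $\dom\alpha_n$ are disjoint from each other and from $\big(\bigcup_n(\gamma_n\cup F_n)\big)^d$. All words
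\begin{equation}\label{words}
\bigcup_{n\in I}\alpha_n\ \cup\bigcup_{(n_1,\ldots,n_d)\in\dom\sigma}\Big(\prod_{i=1}^d\big(\gamma_{n_i}\cup\{t_{n_i}\}\big)\Big)\times\{\sigma(n_1,\ldots,n_d)\}
\end{equation}
have the same colour, where $I\subset\N$ is finite and nonempty, $t_n\in F_n$ for $n\in I$, and $\sigma\in L_d(\Sigma)$ satisfies $\dom\sigma\subset I^d$.
\end{theorem}

Theorem \ref{beig} was designed to yield Bergelson's monochrome configurations $\{b(a+id)^j:i,j\in[k]\}$ (\cite{B05}), and more generally $\{b(rt)^j:t\in F, j\in[k]\}$. With Theorem \ref{main} the exponent can move along with the base.

\begin{corollary}\label{geo}
Let $\F$ be admissible, $k\in\N$, and let $\Sigma$ be the set of polynomials of degree at most $k$ with coefficients in $\{0,\ldots,k\}$. For any finite colouring of $\N$ there are $b,c,r\in\N$ and $F\in\F$ such that
$\{b\,(rt)^{p(c+t)}:t\in F,\ p\in\Sigma\}$ is monochrome.
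\end{corollary}

\begin{proof}
Take $d=k+1$. For $p=\sum_jp_jX^j\in\Sigma$ and $x=(x_0,\ldots,x_k)\in\N^d$ let $e_p(x)$ be the sum of $p_jx_1\cdots x_j$ over those $j\in\{0,\ldots,k\}$ for which $x_i=x_0$ whenever $i>j$. If $\delta\subset\N$ is finite and $x_0\in\delta$, then summing $e_p(x)$ over $x_1,\ldots,x_k\in\delta$ gives $p(\sum_{u\in\delta}u)$. Give $\alpha\in L_d(\Sigma)$ the colour of $f(\alpha)=\prod_{x\in\dom\alpha}x_0^{e_{\alpha(x)}(x)}$ and apply Theorem \ref{main}. Then $f(\alpha\cup(\gamma\cup\{t\})^d\times\{p\})=b(rt)^{p(c+t)}$ with $b=f(\alpha)$, $r=\prod_{u\in\gamma}u$ and $c=\sum_{u\in\gamma}u$.
\end{proof}

Our second application uses that $\F$ is arbitrary. A subset of an abelian group is \emph{thick} if it contains a translate of every finite set, and \emph{piecewise syndetic} if a finite union of its translates is thick. Furstenberg and Glasner (\cite{FG}) proved that the arithmetic progressions of given length in a piecewise syndetic subset of $\Z$ form a piecewise syndetic subset of $\Z^2$. Bergelson and Hindman (\cite[Question 4.7]{BH}) asked about polynomial progressions. This was answered by Huang, Shao and Ye (\cite[Theorem A]{HSY}), who proved the case $G=G'=\Z$ of the next corollary. Their proof rests on the structure theory of minimal systems, and they ask for a more elementary one. As far as we know the corollary is new already for $G=\Z^2$. A map between abelian groups is \emph{polynomial} if for some $d$ all its $(d+1)$-fold differences vanish.

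\begin{corollary}\label{hsy}
Let $G,G'$ be countable abelian groups and $p_1,\ldots,p_k:G'\to G$ polynomial maps with $p_i(0)=0$. If $S\subset G$ is piecewise syndetic, then
$$A=\{(m,a)\in G\times G':m+p_1(a),\ldots,m+p_k(a)\in S\}$$
is piecewise syndetic in $G\times G'$.
\end{corollary}

\begin{proof}
Let $(m_t,a_t)_{t\in\N}$ list every element of $G\times G'$ infinitely often, and put $m_\delta=\sum_{t\in\delta}m_t$, $a_\delta=\sum_{t\in\delta}a_t$. Let $\F$ consist of the finite $F\subset\N$, $|F|\geq2$, such that no translate of $\{(m_t,a_t):t\in F\}$ lies in $A$. We claim that $\F$ is not partition regular.

Choose a finite $E\subset G$ such that $S-E$ is thick, and an ultrafilter $u$ containing all translates of $S-E$. Colour $x\in G$ by some $g\in E$ with $S-g-x\in u$. Then each finite monochrome set has a translate in $S$. Let $d\geq1$ bound the degrees of the $p_i$. Expanding in iterated differences, we can write $m_\delta+p_i(a_\delta)=\sum_\varepsilon g_{i,\varepsilon}$, where $\varepsilon$ runs over the subsets of $\delta$ with $1\leq|\varepsilon|\leq d$ and $g_{i,\varepsilon}\in G$ does not depend on $\delta$. Representing each $\varepsilon$ by one $d$-tuple whose set of entries is $\varepsilon$, we obtain maps $\varphi_i:\N^d\to G$ with $m_\delta+p_i(a_\delta)=\sum_{x\in\delta^d}\varphi_i(x)$. Give $\alpha\in L_d([k])$ the colour of $\sum_{x\in\dom\alpha}\varphi_{\alpha(x)}(x)$. If $\F$ were partition regular, Theorem \ref{main} would provide $y\in G$, $\gamma$ and $F\in\F$ with $y+m_\gamma+m_t+p_i(a_\gamma+a_t)\in S$ for all $i\in[k]$ and $t\in F$. This contradicts the definition of $\F$.

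So some finite colouring of $\N$ has no monochrome member of $\F$. Give each element of $G\times G'$ a colour which occurs infinitely often among its indices. One colour class $Z$ is piecewise syndetic by Brown's Lemma (\cite{Br}; see also \cite[Section 4.4]{HS}), and each finite subset of $Z$ has a translate in $A$. Hence $A-E'$ is thick whenever $E'$ is finite and $Z-E'$ is thick.
\end{proof}

In view of McCutcheon's theorem one would like to dispense with the fixed set $\gamma$ altogether. Say that \emph{all occurrences move} for $(\F,d)$ if for every $\Sigma$ and every finite colouring of $L_d(\Sigma)$ there are $m\geq1$, pairwise disjoint $F_1,\ldots,F_m\in\F$ and $\alpha$ with $\dom\alpha\cap(F_1\cup\ldots\cup F_m)^d=\emptyset$ such that
\begin{equation}\label{allmove}
\{\alpha\}\cup\big\{\alpha\cup\{t_1,\ldots,t_m\}^d\times\{s\}:s\in\Sigma,\ t_1\in F_1,\ldots,t_m\in F_m\big\}
\end{equation}
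is monochrome. Call $\F$ \emph{density regular} if for all $\delta>0$ and $n$ there is a finite nonempty $V\subset\N\setminus[n]$ such that each subset of $V$ of size at least $\delta|V|$ contains a member of $\F$. By Szemer\'edi's Theorem (\cite{Sz}) the $k$-term arithmetic progressions form such a family.

\begin{theorem}\label{limits}
\begin{enumerate}
\item[(a)] If $\F$ is admissible, and $d=1$ or $\F$ is density regular, then all occurrences move for $(\F,d)$.
\item[(b)] There is an admissible $\F$ for which this fails for every $d\geq2$. It fails with two letters and four colours, even if $\alpha$ is omitted from \eqref{allmove}.
\end{enumerate}
\end{theorem}

Thus the set $\gamma$ in Theorem \ref{main} cannot be avoided, in contrast to the linear case. Nor does Theorem \ref{main} have a density version for all admissible families, see Example \ref{density}. We do not prove a density version for arithmetic progressions. For $d\geq2$ it would contain the density polynomial Hales--Jewett conjecture, which is open (see \cite{RDT}). Theorem \ref{limits} also leaves the following case undecided.

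\begin{question}
Do all occurrences move for $d=2$ and the family of Schur triples $\{x,y,x+y\}$, $x\neq y$?
\end{question}

\section{Preliminaries}\label{pre}

We first describe the plan of the proof. In \cite{Be08} the monochrome lines are shown to form a piecewise syndetic set, and such a set contains a translate of a member of $\F$. The first step uses that substituting a letter for the variable is a homomorphism. This is false for $d\geq2$, because $(\gamma\cup\gamma')^d\neq\gamma^d\cup\gamma'^d$. The usual remedy is Bergelson's PET induction (\cite{B87}), but it shifts the constant part of a line by polynomials in the variable part, and such shears do not preserve piecewise syndeticity.

We therefore measure largeness with respect to a nilpotent group $H$ which contains the shears as well as the translations. The induction can be carried out inside a minimal set for the action of $H$ (Lemmas \ref{focus} and \ref{pet}). Afterwards we return to the translations along a chain of subgroups, each normal in the next (Lemma \ref{descent}). This descent imitates the classical fact that in a minimal flow the minimal points of a normal subgroup are dense. Linear shears were used in a related way by Beiglb\"ock in \cite{Be09}. The colour focusing in Lemma \ref{focus} is modelled on \cite{BL} and \cite{Wa}.

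Fix $d$ and $\Sigma$. Adjoin a new letter $0$ and make $\Sigma_0=\Sigma\cup\{0\}$ a cyclic group with neutral element $0$. Reading $0$ as a blank, we identify $L_d(\Sigma)$ with the group $W$ of finitely supported functions $\N^d\to\Sigma_0$. Let $\Gamma$ be the group of finitely supported functions $\N\to\Z$. A finite subset of $\N$ is identified with its indicator function.

A \emph{set-polynomial} (the term is from \cite{BL}) is a finitely supported function $P:(\N\cup\{*\})^d\to\Sigma_0$. Its value $P(a)\in W$ at $a\in\Gamma$ is given by
$$P(a)(y)=\sum_xP(x)\prod_{i:\,x_i=*}a(y_i)\qquad(y\in\N^d),$$
where $x$ runs over the tuples obtained from $y$ by replacing some, possibly none, of the entries by $*$. For instance, if $P(*,\ldots,*)=s$ and $P$ vanishes elsewhere, then $P(\gamma)=\gamma^d\times\{s\}$. Evaluation at $\{N\}$ for large $N$ shows that $P$ is determined by its values.

The \emph{degree} of $P$ is the largest number of stars in a tuple of its support, and its \emph{leading term} is its restriction to the tuples with that many stars. The set-polynomials of degree $0$, among which we count $0$, are the elements of $W$. We say that $P$ is \emph{reduced} if $P(0)=0$. For $b\in\Gamma$, expanding the products shows that $P(\cdot+b)$ is a set-polynomial, which has the same leading term as $P$. We write $P_b=P(\cdot+b)-P(b)$; this is reduced.

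For $B\subset\N$ let $P|_B$ agree with $P$ on $(B\cup\{*\})^d$ and vanish elsewhere. This defines in particular $w|_B$ for $w\in W$. Let $a|_B$ agree with $a\in\Gamma$ on $B$ and vanish elsewhere. Directly from the definitions,
\begin{equation}\label{restrict}
P(a)|_B=P|_B(a|_B),\qquad P(\cdot+b)|_B=P|_B(\cdot+b|_B).
\end{equation}

Put $\Omega=W\times\Gamma$. The pairs $(R,b)$, where $R$ is a set-polynomial and $b\in\Gamma$, act on $\Omega$ by
$$(R,b)(w,a)=(w+R(a),a+b).$$
They form a group $H$ with product $(R,b)(R',b')=(R'+R(\cdot+b'),b+b')$. Let $H_k$ be the subgroup defined by $\deg R\leq k$. Thus $H_d=H$, and $H_0$ is the group of translations of $\Omega$. On $H_{k+1}$, the restriction of $R$ to the tuples with $k+1$ stars is a homomorphism with kernel $H_k$. Hence $H_k$ is normal in $H_{k+1}$. For a set-polynomial $P$ define $\theta_P:\Omega\to W$ by $\theta_P(w,a)=w+P(a)$.

The disjointness conditions of our theorems are recorded by the following sets, which decrease as $n\geq0$ grows:
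\begin{align*}
W_n&=\{w\in W:w|_{[n]}=0\},\\
\Omega_n&=\{(w,\gamma)\in\Omega:\gamma\text{ is a finite subset of }\N\setminus[n],\ w|_{[n]\cup\gamma}=0\},\\
S_n&=\{(R,b)\in H:b\text{ is a finite subset of }\N\setminus[n],\ R|_{[n]\cup b}=0\}.
\end{align*}
Here $\gamma$ and $b$ may be empty. By \eqref{restrict}, $\theta_P[\Omega_n]\subset W_n$ for reduced $P$.

\begin{lemma}\label{compose}
If $h\in S_n$, then $hS_N\subset S_n$ and $h\Omega_N\subset\Omega_n$ for all large $N$.
\end{lemma}

\begin{proof}
Let $h=(R,b)$ and take $N\geq n$ with $R|_{[N]}=R$ and $b\subset[N]$. Let $(R',b')\in S_N$ and $B=[n]\cup b\cup b'$. Then $b+b'$ is a set disjoint from $[n]$. We have $R'|_B=0$ and $R|_B=R|_{[n]\cup b}=0$, so $(R'+R(\cdot+b'))|_B=0$ by \eqref{restrict}. The same computation applies to $\Omega_N$.
\end{proof}

Finally we recall what we need about ultrafilters; all of it can be found in \cite{HS}. For a discrete space $S$ let $\beta S$ be the compact space of ultrafilters on $S$, with the clopen sets $\ovl A=\{p:A\in p\}$. A map between discrete spaces and its continuous extension are denoted by the same symbol. The addition of $W$ extends to an associative operation on $\beta W$ such that $p\mapsto p+q$ and $p\mapsto w+p$ are continuous for $q\in\beta W$, $w\in W$. We fix a minimal idempotent $e\in\beta W$ and put $X=\beta W+e$. This is a closed minimal left ideal, and the following hold.
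\begin{enumerate}
\item[(U1)] For $x\in X$ we have $x+e=x$, and $W+x$ is dense in $X$. So for each $B\in e$ finitely many of the sets $-c+\ovl B$, $c\in W$, cover $X$.
\item[(U2)] Every subgroup of finite index belongs to $e$. In particular $W_n\in e$.
\item[(U3)] If $B\in e$, then $B^\star=\{v\in B:-v+B\in e\}$ belongs to $e$, and so does $-v+B^\star$ for each $v\in B^\star$ (\cite[Lemma 4.14]{HS}).
\end{enumerate}

\section{Proof of the main Theorem}\label{pro}

Let $0\leq k\leq d$. Call $A\subset\Omega$ \emph{$k$-thick} if there is $n$ such that for every finite $G\subset S_n\cap H_k$ some $\omega\in\Omega$ satisfies $G\omega\subset A$. We then say that $n$ is a \emph{witness}. Call $A$ \emph{$k$-large} if $E^{-1}A=\bigcup_{h\in E}h^{-1}A$ is $k$-thick for some finite $E\subset H_k$. The next lemma is Brown's Lemma in this setting.

\begin{lemma}\label{brown}
If $A_1\cup\ldots\cup A_r$ is $k$-thick, then some $A_i$ is $k$-large.
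\end{lemma}

\begin{proof}
The case $r=1$ is trivial. Let $n$ be a witness for the union. By induction we may assume that $A'=A_2\cup\ldots\cup A_r$ is not $k$-thick. So there is a finite $E\subset S_n\cap H_k$ such that $E\omega\subset A'$ for no $\omega$. By Lemma \ref{compose} pick $N$ with $ES_N\subset S_n$. If $G\subset S_N\cap H_k$ is finite, then $EG\omega\subset A_1\cup A'$ for some $\omega$. For each $g\in G$ the set $Eg\omega$ must meet $A_1$, that is, $G\omega\subset E^{-1}A_1$.
\end{proof}

\begin{lemma}\label{descent}
For $0\leq k<d$, every $(k+1)$-large set is $k$-large.
\end{lemma}

\begin{proof}
We first show that if $A$ is $k$-thick and $h=(R,b)\in H_{k+1}$, then $hA$ is $k$-thick. Let $n$ be a witness for $A$ and let $G\subset S_n\cap H_k$ be finite. Let $V$ be the union of the sets $b'$ with $(R',b')\in G$. Put $\kappa=(R(\cdot+V),b)$, and for $g=(R',b')\in G$ put
$$\tilde g=\big(R(\cdot+V)-R(\cdot+b')+R'(\cdot+b),\ b'\big).$$
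Multiplying out gives $h\tilde g=g\kappa$. The difference $R(\cdot+V)-R(\cdot+b')$ has degree at most $k$, so $\tilde g\in H_k$. Let $B=[n]\cup b'$. Since $V\cap B=b'$ and $R'|_B=0$, \eqref{restrict} shows that $\tilde g\in S_n$. Hence there is $\omega$ with $\tilde g\omega\in A$ for all $g\in G$, and then $G(\kappa\omega)\subset hA$.

Now let $A$ be $(k+1)$-large, and choose a finite $E\subset H_{k+1}$ such that $E^{-1}A$ is $(k+1)$-thick, hence $k$-thick. By Lemma \ref{brown} there are $h\in E$ and a finite $E'\subset H_k$ such that $E'^{-1}h^{-1}A$ is $k$-thick. By the first part $(hE'h^{-1})^{-1}A$ is $k$-thick, and $hE'h^{-1}\subset H_k$ by normality.
\end{proof}

If $\F$ is admissible and $r,n$ are given, there is a finite $V\subset\N\setminus[n]$ each $r$-colouring of which has a monochrome member of $\F$. To see this, give the elements of $[n]$ separate new colours and use compactness.

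\begin{lemma}\label{config}
Let $A\subset\Omega_n$ be $d$-large and let $\F$ be admissible. There are $\alpha\in W$, a finite nonempty set $\gamma$ and $F\in\F$ such that $[n],\gamma,F$ are pairwise disjoint, $\alpha|_{[n]\cup\gamma\cup F}=0$ and $(\alpha,\gamma\cup\{t\})\in A$ for all $t\in F$.
\end{lemma}

\begin{proof}
By Lemma \ref{descent}, $A$ is $0$-large. Let $E$ be a set of $r$ translations such that $E^{-1}A$ is $0$-thick, with witness $N$. Choose disjoint finite sets $V_0,\ldots,V_{2r}\subset\N\setminus[N]$ such that each $r$-colouring of each $V_i$ has a monochrome member of $\F$. The translations $(0,b)$ with $b\subset V_0\cup\ldots\cup V_{2r}$ lie in $S_N$. So there is $\omega$ such that each of these sets $b$ can be coloured by some $h\in E$ with $h\omega+(0,b)\in A$.

Put $B_i=V_0\cup\ldots\cup V_{i-1}$. Pick $F_i\in\F$, $F_i\subset V_i$, such that the sets $B_i\cup\{t\}$, $t\in F_i$, have the same colour. Three indices $i<j<l$ yield the same colour $h$. Write $h\omega=(\alpha,a)$ and $a_m=a+B_m$. For $m\in\{i,j,l\}$ and $t\in F_m$ we have $(\alpha,a_m+\{t\})\in A\subset\Omega_n$. So $a_m+\{t\}$ is a set for each $t\in F_m$. As $|F_m|\geq2$, it follows that $a_m$ is a set disjoint from $F_m$. Moreover $a_j$ contains $F_i$, and $a_l$ contains $a_j\cup F_j$. Finally $a_l\cap[n]=\emptyset$ and $\alpha|_{[n]\cup a_l}=0$. Thus $\gamma=a_j$ and $F=F_j$ are as required.
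\end{proof}

Next we construct ultrafilters all of whose members are $d$-large. For $q\in\beta\Omega$ let $O_n(q)$ be the closure of $\{hq:h\in S_n\}$ and let $O(q)=\bigcap_nO_n(q)$. Then $q\in O(q)$. If $q'\in O(q)$ and $h\in S_n$, then $hq'\in hO_N(q)\subset O_n(q)$ for large $N$, by Lemma \ref{compose}. Therefore
\begin{equation}\label{trans}
O_n(q')\subset O_n(q)\quad\text{for all $n$ and all }q'\in O(q).
\end{equation}
Let $q_0$ be the image of $e$ under $w\mapsto(w,0)$. By \eqref{trans}, compactness and Zorn's Lemma, there is a minimal set $M$ among the sets $O(q)$, $q\in O(q_0)$. Then $O(q)=M$ for each $q\in M$. By \eqref{trans} again, $M_n=O_n(q)$ does not depend on the choice of $q\in M$, and $M=\bigcap_nM_n$.

By (U2) each $\Omega_N$ belongs to $q_0$. So Lemma \ref{compose} shows that each $\Omega_n$ belongs to each $q\in M$. Also $\theta_P(hq_0)=\theta_P(h(0,0))+e\in X$ for all $h\in H$, and $X$ is closed. Consequently
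\begin{equation}\label{inX}
\theta_P(q)\in X\cap\ovl{W_n}\quad\text{for all $q\in M$, all $n$ and all reduced }P.
\end{equation}

\begin{lemma}\label{large}
If $q\in M$ and $A\in q$, then $A$ is $d$-large.
\end{lemma}

\begin{proof}
For each $q'\in M$ we have $q\in O_0(q')$, so $h^{-1}A\in q'$ for some $h\in S_0$. By compactness $M\subset\ovl{E^{-1}A}$ for a finite $E\subset H$. The latter set is open, so it contains some $M_n$. If $G\subset S_n$ is finite, then $gq\in M_n$ for all $g\in G$. Hence $\bigcap_{g\in G}g^{-1}E^{-1}A$ belongs to $q$ and is not empty.
\end{proof}

Call a family $\A$ of reduced set-polynomials \emph{collapsible} if there is $q\in M$ with $\theta_P(q)=e$ for all $P\in\A$.

\begin{lemma}\label{focus}
Let $Q$ be a reduced set-polynomial and $\D$ a finite set of reduced set-polynomials. Assume that
$$\A_I=\{Q_I+D_\gamma:D\in\D,\ \gamma\subset I\}$$
is collapsible for each finite $I\subset\N$. Then $\{Q\}\cup(Q+\D)$ is collapsible.
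\end{lemma}

\begin{proof}
Fix $n$ and $B\in e$ with $B\subset W_n$. By compactness it is enough to find $u\in M_n$ such that $\theta_Q(u)$ and all $\theta_{Q+D}(u)$, $D\in\D$, lie in $\ovl B$.

By (U1) there is a finite $C\subset W$ such that each $x\in X\cap\ovl{W_n}$ satisfies $c+x\in\ovl B$ for some $c\in C$. Such a $c$ necessarily lies in $W_n$, so we may take $C\subset W_n$. Choose $N\geq n$ with $(c,0)S_N\subset S_n$ for all $c\in C$. Say that $C'\subset C$ is \emph{focused} if there are $v\in W_N$ and $\omega_c\in\Omega_N$ $(c\in C')$ with
\begin{equation}\label{focused}
\theta_Q(\omega_c)=v,\qquad c+\theta_{Q+D}(\omega_c)+e\in\ovl B\qquad(c\in C',\ D\in\D).
\end{equation}
The empty set is focused. Let $C'$ be a maximal focused set, write $\omega_c=(w_c,\gamma_c)$ and put $I=\bigcup_{c\in C'}\gamma_c$. Define
$$h_c=(w_c+Q_I-Q_{\gamma_c},\ \gamma_c)\qquad(c\in C').$$
As $I\cap([N]\cup\gamma_c)=\gamma_c$, \eqref{restrict} shows that $Q_I$ and $Q_{\gamma_c}$ have the same restriction to $[N]\cup\gamma_c$. Thus $h_c\in S_N$. Inserting the definitions we find, for all $\omega\in\Omega$ and hence for all $\omega\in\beta\Omega$,
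\begin{equation}\label{identities}
\theta_Q(h_c\omega)=v+\theta_{Q_I}(\omega),\qquad
\theta_{Q+D}(h_c\omega)=\theta_{Q+D}(\omega_c)+\theta_{Q_I+D_{\gamma_c}}(\omega).
\end{equation}
Pick $q\in M$ with $\theta_P(q)=e$ for all $P\in\A_I$. Then
\begin{equation}\label{spokes}
c+\theta_{Q+D}(h_cq)=c+\theta_{Q+D}(\omega_c)+e\in X\cap\ovl B\qquad(c\in C',\ D\in\D).
\end{equation}
By \eqref{inX}, $x=v+\theta_{Q_I}(q)$ lies in $X\cap\ovl{W_n}$. So $c_0+x\in\ovl B$ for some $c_0\in C$. If $c_0\in C'$, then $u=(c_0,0)h_{c_0}q$ belongs to $M_n$, and it has the desired property by \eqref{identities} and \eqref{spokes}.

Suppose that $c_0\notin C'$. The map $p\mapsto p+e$ is continuous and fixes $X$ pointwise. Using this and Lemma \ref{compose}, we see that $q$ contains the set of all $\omega\in\Omega_N$ which satisfy
$$h_c\omega\in\Omega_N,\qquad c+\theta_{Q+D}(h_c\omega)+e\in\ovl B,\qquad c_0+v+\theta_{Q_I}(\omega)+e\in\ovl B$$
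for all $c\in C'$ and $D\in\D$. Take such an $\omega$. Put $v'=v+\theta_{Q_I}(\omega)\in W_N$, $\omega'_c=h_c\omega$ for $c\in C'$, and $\omega'_{c_0}=(v',0)$. Since $\theta_P(\omega'_{c_0})=v'$ for each reduced $P$, these points satisfy \eqref{focused} for $C'\cup\{c_0\}$. This contradicts the maximality of $C'$.
\end{proof}

\begin{lemma}\label{pet}
The family of all reduced set-polynomials is collapsible.
\end{lemma}

\begin{proof}
By compactness it suffices to treat the families $\{Q\}\cup(Q+\D)$, where $Q$ is reduced and $\D$ is a finite set of nonzero reduced set-polynomials. The \emph{weight} of $\D$ is $(n_d,\ldots,n_1)$, where $n_k$ counts the different leading terms of the members of degree $k$. Weights are well-ordered lexicographically. We argue by induction on the weight, for all $Q$ simultaneously. By Lemma \ref{focus} we only have to check that each $\A_I$ is collapsible. This is trivial if $\D=\emptyset$.

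Otherwise let $D'\in\D$ have the least degree, say $k$. Then $\A_I=\{Q'\}\cup(Q'+\D')$, where
$$Q'=Q_I+D',\qquad\D'=\{D_\gamma-D':D\in\D,\ \gamma\subset I\}\setminus\{0\}.$$
If $\deg D>k$, then $D_\gamma-D'$ has the same leading term as $D$. If $\deg D=k$, then the part of degree $k$ of $D_\gamma-D'$ is the difference of the leading terms of $D$ and $D'$. So the passage from $\D$ to $\D'$ leaves $n_j$ unchanged for $j>k$ and lowers $n_k$ by one. The induction hypothesis applies.
\end{proof}

We can now prove Theorem \ref{infinite}, and with it Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{infinite}]
By Lemma \ref{pet} pick $q\in M$ with $\theta_P(q)=e$ for all reduced $P$. Let $B\in e$ be a colour class and let $B^\star$ be as in (U3). We construct $\alpha_n,\gamma_n,F_n$ together with integers $0=N_0<N_1<\ldots$

Assume that $N=N_{n-1}$ is known. The set $Y$ of all $v\in B^\star\cup\{0\}$ with $v|_{[N]}=v$ is finite, and so is the set of reduced $P$ with $P|_{[N]}=P$. By (U3) the set
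$$A=\{\omega\in\Omega_N:v+\theta_P(\omega)\in B^\star\text{ for all these $v$ and }P\}$$
belongs to $q$. By Lemmas \ref{large} and \ref{config} there are $\alpha_n$, $\gamma_n\neq\emptyset$ and $F_n\in\F_n$ such that $[N],\gamma_n,F_n$ are pairwise disjoint, $\alpha_n$ vanishes on $([N]\cup\gamma_n\cup F_n)^d$, and $(\alpha_n,\gamma_n\cup\{t\})\in A$ for all $t\in F_n$. Choose $N_n$ with $\gamma_n\cup F_n\subset[N_n]$ and $\dom\alpha_n\subset[N_n]^d$. The disjointness assertions of the theorem follow.

We show by induction on $n=\max I$ that each word \eqref{words} lies in $B^\star$. Let $v$ be the word \eqref{words} belonging to $I'=I\setminus\{n\}$ and the restriction of $\sigma$ to $(I')^d$, with $v=0$ if $I'=\emptyset$. Then $v\in Y$ by the induction hypothesis. Define $P(x)=\sigma(n_1,\ldots,n_d)$ whenever $(n_1,\ldots,n_d)\in\dom\sigma$ has an entry equal to $n$, and $x$ satisfies $x_i=*$ for $n_i=n$ and $x_i\in\gamma_{n_i}\cup\{t_{n_i}\}$ for $n_i<n$. Let $P$ vanish elsewhere. Then $P$ is reduced, $P|_{[N_{n-1}]}=P$, and our word equals $v+\theta_P(\alpha_n,\gamma_n\cup\{t_n\})\in B^\star$.
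\end{proof}

\section{Moving all occurrences}\label{all}

By a \emph{box} we mean a product $F_1\times\ldots\times F_N$ of members of $\F$. The positive part of Theorem \ref{limits} is a combination of Theorem \ref{phj} with standard product arguments, in the spirit of \cite{Mc10}.

\begin{proof}[Proof of Theorem \ref{limits}(a)]
Assume that $r$ colours are used. Take $N$ from Theorem \ref{phj} and put $k=|\Sigma|+1$.

Let $d=1$ and $R=r^{k^N}$. Choose disjoint finite sets $V_1,\ldots,V_N$ successively, such that each colouring of $V_j$ with $R^{|V_1|\cdots|V_{j-1}|}$ colours has a monochrome member of $\F$. By induction each $R$-colouring of $V_1\times\ldots\times V_N$ has a monochrome box. Colour $(t_1,\ldots,t_N)$ by the map which sends $w\in\Sigma_0^N$ to the colour of the word with letter $w_i$ at $t_i$, $i\in[N]$, and blanks elsewhere. On a monochrome box this map is a fixed $r$-colouring of $\Sigma_0^N$. Theorem \ref{phj} yields a monochrome line for it, with set of variables $I$. Fixing $t_i\in F_i$ for $i\notin I$ defines $\alpha$, and the sets $F_i$, $i\in I$, are as required.

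Now let $\F$ be density regular and $d$ arbitrary. For each $\delta>0$ and $j$ there are disjoint finite sets $V_1,\ldots,V_j$ such that each subset of their product of density at least $\delta$ contains a box. Indeed, suppose that $V_1,\ldots,V_j$ work for $\delta/2$ and that their product contains $b$ boxes. If a subset of $V_1\times\ldots\times V_{j+1}$ has density at least $\delta$, then a proportion of at least $\delta/2$ of its fibres over $V_{j+1}$ have density at least $\delta/2$. So a proportion of at least $\delta/2b$ contain the same box, and it suffices to choose $V_{j+1}$ for $\delta/2b$.

Take such sets $V_1,\ldots,V_N$ for $\delta=2^{-N}k^{-N^d}$. Let $T$ be the set of $x\in(V_1\cup\ldots\cup V_N)^d$ such that no $V_i$ contains two different entries of $x$. Choose $w\in W$ with support in $T$ and $t\in V_1\times\ldots\times V_N$ independently and uniformly at random. Call a nonempty $I\subset[N]$ \emph{good} if $w$ vanishes on $\{t_i:i\in I\}^d$ and filling this set with any letter $s\in\Sigma$ does not change the colour of $w$. Condition on $t$ and on the values of $w$ outside $\{t_1,\ldots,t_N\}^d$. By Theorem \ref{phj} at least one of the $k^{N^d}$ possible completions of $w$ has a good set. Hence there are fixed $I$ and $w$ such that $I$ is good for a proportion of at least $\delta$ of all $t$, and so for all $t$ in a box. Each point of $(\bigcup_{i\in I}F_i)^d$ lies outside $T$ or in $\{t_i:i\in I\}^d$ for some $t$ in this box. Thus $\alpha=w$ and the sets $F_i$, $i\in I$, are as required.
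\end{proof}

For the counterexample we build a family whose members are so rich that one can always pick $t_i\in F_i$ in general position with respect to $\alpha$. A suitable parity then counts the set $\{t_1,\ldots,t_m\}^d$ exactly once.

\begin{proof}[Proof of Theorem \ref{limits}(b)]
We split $\N$ into consecutive intervals $V_1,V_2,\ldots$ Given $U_l=V_1\cup\ldots\cup V_{l-1}$, put $\sigma=|U_l|$ and choose $n=n_l\geq2$ with
\begin{equation}\label{size}
2^{n-l\sigma}>2^{l\sigma}+l\,2^{n/2}.
\end{equation}
Let $t\mapsto(u_t,v_t)$ be a bijection from the next interval $V_l$ onto the set of pairs $(u,v)\in\Ft^n\times\Ft^n$ with $\langle u,v\rangle=1$. A \emph{test set} in $V_l$ is a set
$$\{t\in V_l:E(u_t)=0\text{ and }\langle\varphi_y,v_t\rangle=0\text{ for all }y\in U_l\},$$
where $E$ is a polynomial on $\Ft^n$ of degree at most $\sigma$ with $E(0)=0$, and $\varphi_y\in\Ft^n$. Let $\F$ consist of the sets $F$ which lie in some $V_l$, meet every test set in $V_l$, and satisfy $|\{u_t:t\in F\}|>2^{n_l/2}$.

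Clearly $\F$ contains no singletons. Suppose that $V_l$ is coloured with $l$ colours and that no class belongs to $\F$. Then each class misses a test set or gives at most $2^{n/2}$ values $u_t$. Choose one test set for each class of the first kind. The product of the corresponding polynomials $1+E$ has degree at most $l\sigma$ and is nonzero at $0$. It is therefore nonzero at no fewer than $2^{n-l\sigma}$ points, this being the minimum distance of the Reed--Muller code. By \eqref{size} one such point $u$ lies outside the span of the at most $l\sigma$ vectors $\varphi_y$ involved, and is not a value $u_t$ from a class of the second kind. Choose $v$ orthogonal to that span with $\langle u,v\rangle=1$. The element of $V_l$ labelled $(u,v)$ lies in no class, a contradiction. So $\F$ is admissible.

Let $\Sigma=\{1,2\}$. To a word $\alpha$ associate $w:\N^2\to\Ft$, where $w(y,t)=1$ if and only if $\alpha(y,t,\ldots,t)=1$. For $y\in U_l$ put $\varphi_{l,y}(w)=\sum_{t\in V_l}w(y,t)u_t$, and define elements of $\Ft$ by
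\begin{align*}
g(w)&=\sum_l\ \sum_{t,t'\in V_l,\ t<t'}w(t,t')\langle u_t,u_{t'}\rangle,\\
h_l(w)&=\sum_{t\in V_l}w(t,t)\prod_{y\in U_l}\big(1+\langle\varphi_{l,y}(w),v_t\rangle\big),\qquad h(w)=\sum_lh_l(w).
\end{align*}
Colour $\alpha$ by $(g(w),h(w))$. Suppose that $\alpha,F_1,\ldots,F_m$ make \eqref{allmove}, with $\alpha$ omitted, monochrome. Comparing the letters $2$ and $1$, we see that $w$ and $w'=w+1_{\{t_1,\ldots,t_m\}^2}$ have the same values of $g$ and of $h$, for all choices of $t_i\in F_i$.

Assume first that $F_i$ and $F_j$, $i\neq j$, lie in the same $V_l$. Add the equations $g(w')-g(w)=0$ for the four choices $t_i\in\{t,t'\}\subset F_i$, $t_j\in\{z,z'\}\subset F_j$, keeping the other points fixed. The result is $\langle u_t+u_{t'},u_z+u_{z'}\rangle=0$. So $\Ft^{n_l}$ has two orthogonal subspaces with more than $2^{n_l/2}$ elements each, which is impossible.

Hence we may assume that $F_i\subset V_{l_i}$ with $l_1<\ldots<l_m$. For all other $l$ we have $h_l(w')=h_l(w)$. We choose $t_1,\ldots,t_m$ in this order. At step $i$ write $l=l_i$, $b=\{t_1,\ldots,t_{i-1}\}\subset U_l$ and $\varphi_y=\varphi_{l,y}(w)$. The polynomial
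$$E(u)=h_l(w)+\sum_{t\in V_l}w(t,t)\prod_{y\in U_l}\big(1+\langle\varphi_y+1_b(y)u,v_t\rangle\big)$$
has degree at most $|U_l|$ and vanishes at $0$. Pick $t_i\in F_i$ in the test set given by $E$ and the $\varphi_y$. Whatever the later choices are, $\varphi_{l,y}(w')=\varphi_y+1_b(y)u_{t_i}$. Since $\langle\varphi_y,v_{t_i}\rangle=0$ and $\langle u_{t_i},v_{t_i}\rangle=1$, we obtain
$$h_l(w')=h_l(w)+E(u_{t_i})+\prod_{y\in U_l}\big(1+1_b(y)\big).$$
Here $E(u_{t_i})=0$, and the product equals $1$ for $i=1$ and $0$ for $i>1$. Thus $h(w')=h(w)+1$, a contradiction.
\end{proof}

It remains to see that the colouring in Theorem \ref{main} cannot be replaced by a set of positive density. That chromatic recurrence need not imply density recurrence was discovered by K\v r\'\i\v z (\cite{Kr}). Since the members of $\F$ may be large, an easy example suffices here. We take one letter and $d=1$, so that words are finite subsets of $\N$. For larger $d$ apply the example to the diagonal of $\N^d$.

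\begin{example}\label{density}
Let $0<\varepsilon<1$. Split $\N$ into consecutive intervals $V_l$, and identify $V_l$ with $(\Ft^{m_l})^l$, where $l2^{-m_l}\leq\varepsilon2^{-l}$. Let $Z_l\subset V_l$ consist of the vectors in which at least one of the $l$ blocks is zero. Any $l$ translates $Z_l+a_1,\ldots,Z_l+a_l$ have a common point, namely the vector whose $i$th block is that of $a_i$. Hence the family $\F$ of all sets which lie in some $V_l$ and meet every translate of $Z_l$ is admissible.

For $N=\max V_L$ let $\A$ be the collection of all $\beta\subset[N]$ such that, for each $l\leq L$, the sum of the vectors in $\beta\cap V_l$ is not in $Z_l$. For random $\beta$ this sum is uniformly distributed, so $|\A|\geq(1-\varepsilon)2^N$. If $F\in\F$ lies in $[N]$ and $\beta\cap F=\emptyset$, then by the definition of $\F$ some $t\in F$ satisfies $\beta\cup\{t\}\notin\A$. So $\A$ contains no configuration as in Theorem \ref{main}.
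\end{example}

\end{document}
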